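\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\TT{\mathcal T}
\def\EE{\mathcal E}
\def\dlow{\underline d}
\def\eps{\varepsilon}

\begin{document}
\title{A sharp criterion for common frequent hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Ernst, Mestiri and Mouze gave a sufficient condition for countably many sequences of operators to have a frequently universal vector in common. We prove a criterion which contains theirs, requires no uniformity with respect to the operators, and is also necessary for weighted shifts on Banach spaces with an unconditional basis. On $\ell^p$ it yields a zero-one law and a characterization, in terms of the weights, of all the countable families of shifts with a common frequently hypercyclic vector. This characterization involves one auxiliary set of integers per shift. No Borel condition can replace it: already for two shifts, the weights in question form a complete analytic set. For the multiples of an arbitrary unilateral weighted shift we find the exact threshold, which answers two questions of the same authors. We also settle the case of the multiples of an arbitrary adjoint multiplier on the Hardy space.
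\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be complex $F$-spaces, with $Y$ separable, and write $\|\cdot\|$ for an $F$-norm on either of them. We call a subset $A$ of $\N=\{0,1,2,\dots\}$ \emph{frequent} if its lower density
\[
\dlow(A)=\liminf_{N\to\infty}\frac{\#(A\cap[0,N])}{N+1}
\]
is positive. A vector $x\in X$ is \emph{frequently universal} for a sequence $\TT=(T_n)_{n\in\N}$ of continuous linear operators from $X$ to $Y$ if $\{n:T_nx\in U\}$ is frequent for every non-empty open set $U\subset Y$. When $T_n=T^n$, one says that $x$ is \emph{frequently hypercyclic} for $T$ and writes $x\in FHC(T)$. The notion is due to Bayart and Grivaux \cite{BG}; see \cite{BM} for background.

Countably many hypercyclic operators always share a hypercyclic vector, by Baire's theorem. The frequent version of this statement fails, even for two weighted shifts \cite[Corollary 2.27]{CEMM}. The main positive result is the criterion of Charpentier, Ernst, Mestiri and Mouze \cite[Theorem 1.4]{CEMM}. It applies to sequences $\TT_i=(T_{i,n})_n$ which satisfy the Frequent Universality Criterion of \cite{BoGE} uniformly in $i$, with approximate right inverses $S_{i,n}$. It also asks that, for a single constant $c>1$, the series $\sum_mT_{i,n}S_{j,m}y$ taken over $m\ge cn$ and over $m\le n/c$ converge unconditionally, uniformly in $n$ and in $i\ne j$.

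Since then, Grivaux, Matheron and Menet \cite{GMM} have shown that invariant measures cannot account for such common vectors, even for two multiples of the backward shift. Mouze and Munnier \cite{MM} have used random vectors to obtain, for shifts on $\ell^p$, one condition which ensures existence and another which prevents it. Costa, Ernst, Mestiri and Mouze \cite{CoEMM} have dealt with certain uncountable families. To our knowledge, no necessary and sufficient condition has been available for a general pair of weighted shifts.

\begin{quest}\label{Q1}
How much uniformity is really needed? Is there a criterion that detects every countable family of weighted shifts with a common frequently hypercyclic vector?
\end{quest}

To answer this we need some notation. Let $I\subset\N$ be non-empty and let $\TT_i=(T_{i,n})_{n\in\N}$, $i\in I$, be sequences of continuous linear operators from $X$ to $Y$. Suppose that we are given dense sets $Y_i\subset Y$ and maps $S_{i,n}:Y_i\to X$. A \emph{target} is a pair $a=(i,y)$ with $y\in Y_i$. For targets $a=(i,y)$, $b=(j,z)$ and sets $A,E\subset\N$, with $A$ infinite, put
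\begin{align*}
\Gamma_{i,n}(b,E)&=\sup\Big\{\Big\|\sum_{m\in F}T_{i,n}S_{j,m}z\Big\|:\ F\subset E\setminus\{n\}\text{ finite}\Big\},\\
\Delta_{a,b}(A,E)&=\limsup_{n\in A,\ n\to\infty}\Gamma_{i,n}(b,E).
\end{align*}

\begin{thm}\label{main}
Assume that to every target $a=(i,y)$ one can attach frequent sets $A_l(a)$, $l\ge1$, in such a way that:
\begin{enumerate}
\item for every $l$, the series $\sum_{m\in A_l(a)}S_{i,m}y$ converges unconditionally, and $T_{i,n}S_{i,n}y\to y$ along $A_l(a)$;
\item for every target $b$ and every $k\ge1$, the three quantities
\[
\Delta_{a,b}(A_l(a),A_k(b)),\qquad \Delta_{b,a}(A_k(b),A_l(a)),\qquad \Delta_{a,a}(A_l(a),A_l(a))
\]
tend to $0$ as $l\to\infty$.
\end{enumerate}
Then some $x\in X$ is frequently universal for all the $\TT_i$.

Conversely, if countably many weighted shifts, unilateral or bilateral, on a Banach space with an unconditional basis have a common frequently hypercyclic vector, then their iterates satisfy these assumptions.
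\end{thm}

For a single operator, criteria along prescribed sets of integers go back to Bayart and Ruzsa \cite{BR} and to B\`es, Menet, Peris and Puig \cite{BMPP}. The following special case is the easiest to compare with \cite{CEMM}.

\begin{coro}\label{direct}
Let $A_i$, $i\in I$, be frequent sets, and let $c_{ij}>1$ satisfy $\sup_j(c_{ij}+c_{ji})<\infty$ for each $i$. Assume that for every target $b=(j,z)$ and every $i\neq j$:
\begin{enumerate}
\item $\sum_{m\in A_j}S_{j,m}z$ converges unconditionally, and $T_{j,n}S_{j,n}z\to z$ along $A_j$;
\item $\lim_{N\to\infty}\limsup_{n\in A_j}\Gamma_{j,n}\big(b,A_j\setminus(n-N,n+N)\big)=0$;
\item $\Gamma_{i,n}\big(b,A_j\setminus(n/c_{ij},c_{ij}n)\big)\to0$ along $A_i$.
\end{enumerate}
Then some $x\in X$ is frequently universal for all the $\TT_i$.
\end{coro}

The hypotheses of \cite[Theorem 1.4]{CEMM} imply these, with $A_i=\N$, $c_{ij}=c$ and $Y_i$ independent of $i$. Here no convergence has to be uniform in $i$ or $j$. The only trace of uniformity is that each row and each column of $(c_{ij})$ is bounded, and neither requirement can be dropped (Remark \ref{sharp}).

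\medskip

On $\ell^p=\ell^p(\N)$, $1\le p<\infty$, much more can be said. A weight is a sequence $w=(w_n)_{n\ge1}$ of non-zero scalars. The weighted shift $B_w$, always assumed bounded, is given by $B_we_0=0$ and $B_we_n=w_ne_{n-1}$. We put $W_0=1$ and $W_n=|w_1\cdots w_n|$. By \cite[Theorem 4]{BR}, $B_w$ is frequently hypercyclic on $\ell^p$ if and only if $\sum W_n^{-p}<\infty$. For a family of weights $w(i)$ we write $B_i=B_{w(i)}$ and
\[
K_{ij}(n,m)=\left(\frac{W_m(i)}{W_m(j)\,W_{m-n}(i)}\right)^p\qquad(m\ge n).
\]

\begin{thm}\label{lp}
For a countable family $(B_i)_{i\in I}$ of weighted shifts on $\ell^p$, the following are equivalent.
\begin{enumerate}[(a)]
\item The $B_i$ have a common frequently hypercyclic vector.
\item There are $x\in\ell^p$ and vectors $y_i\ne0$ such that $\{n:B_i^nx\in U\}$ is frequent for every $i$ and every neighbourhood $U$ of $y_i$.
\item We have $\sum_nW_n(i)^{-p}<\infty$ for every $i$, and there are sets $A_i\subset\N$ such that the functions
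\[
\sigma_{ij}(n)=\sum_{m\in A_j,\ m\ge2n}K_{ij}(n,m)\qquad(i\ne j)
\]
have two properties: each $\sigma_{ij}$ is bounded on $A_i$, and the set $\{n\in A_i:\sum_{j\in J}\sigma_{ij}(n)<\eps\}$ is frequent for all $i$, all $\eps>0$ and all finite $J\subset I\setminus\{i\}$.
\end{enumerate}
\end{thm}

In particular, only the moduli of the weights matter. The equivalence of (a) and (b) is a zero-one law in the spirit of Chan and Seceleanu \cite{CS}; for a single shift see \cite{BCGM}. Unlike the Bayart--Ruzsa condition, (c) contains a quantifier over sets.

\begin{quest}\label{Q2}
Can one decide whether two shifts share a frequently hypercyclic vector by means of series and limits formed from their weights?
\end{quest}

Any such test would define a Borel set of weights, so the answer is negative.

\begin{thm}\label{analytic}
Let $\mathcal W$ be the Polish space of weights with values in $(0,8]$, with the product topology. For each $1\le p<\infty$, the pairs in $\mathcal W^2$ whose shifts have a common frequently hypercyclic vector in $\ell^p$ form a complete analytic set. In particular, this set is not Borel.
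\end{thm}

\medskip

We finally consider the multiples $\lambda T$, $\lambda\in\Lambda$, of one operator. As $FHC(\lambda T)=FHC(|\lambda|T)$ \cite[Theorem 6.28]{BM}, we take $\Lambda\subset(0,\infty)$. Let $T=B_w$ act on $\ell^p$, let $\Lambda$ be countable and bounded, with at least two points, and put $r_{p,w}=\liminf W_n^{1/n}$ and $\lambda_w=\limsup W_n^{1/n}$. According to \cite{CEMM}, a common vector exists if $\inf\Lambda>1/r_{p,w}$, and only if $\inf\Lambda>1/\lambda_w$. Questions 2.13 and 2.26 of that paper concern this gap. The second one asks whether the sufficient condition is necessary.

\begin{quest}\label{Q3}
Where does the threshold for $\inf\Lambda$ lie?
\end{quest}

In general it is at neither end (Example \ref{exthreshold}). The relevant quantity is
\[
\rho_w=\sup\big\{t\ge0:\ \{n:W_n\ge t^n\}\text{ is frequent}\big\}.
\]

\begin{thm}\label{mult}
Let $\Lambda\subset(0,\infty)$ have at least two elements.
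\begin{enumerate}
\item Let $B_w$ be a weighted shift on a Banach space with a normalized Schauder basis $(e_n)_{n\in\N}$. Then $\bigcap_{\lambda\in\Lambda}FHC(\lambda B_w)\ne\emptyset$ if and only if each $\lambda B_w$ is frequently hypercyclic and $\Lambda$ is countable and relatively compact in $(1/\rho_w,\infty)$.
\item Let $\Phi\in H^\infty(\D)$ be non-constant, and let $M_\Phi$ be the multiplication by $\Phi$ on $H^2$. Then $\bigcap_{\lambda\in\Lambda}FHC(\lambda M_\Phi^*)\ne\emptyset$ if and only if $\Lambda$ is countable and relatively compact in $(1/\sup_\D|\Phi|,\,1/\inf_\D|\Phi|)$.
\end{enumerate}
\end{thm}

Either part contains the theorem of \cite{CEMM} on the multiples of the unweighted shift. The multipliers treated in \cite{CEMM} have a non-constant inner factor. The analogue of (2) for common hypercyclic vectors is due to Shkarin \cite{Sh}.

\medskip

Section \ref{S2} contains the direct part of Theorem \ref{main}, its corollary, and the study of multiples. Section \ref{S3} gives the converse part and Theorem \ref{lp}. Theorem \ref{analytic} is proved in Section \ref{S4}, and Section \ref{S5} records what is left open.

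\section{Common frequent universality without uniformity}\label{S2}

\subsection{The criterion}

We write $D_s=[2^s,2^{s+1})\cap\N$ for the dyadic blocks. A set $A$ is frequent if and only if, for some $\delta>0$, the set
\begin{equation}\label{dyadic}
\{s\in\N:\ \#(A\cap D_s)\ge\delta2^s\}
\end{equation}
is infinite and has bounded gaps. Sufficiency is clear. For necessity, take $\delta<\dlow(A)$ and note that a gap $[s,s+g)$ gives $\#(A\cap[0,2^{s+g}))\le(2^{-g}+\delta)2^{s+g}$.

A set is \emph{log-syndetic} if, for some $K$, it meets $[N,KN]$ for all large $N$. Frequent sets are log-syndetic. If $\delta>0$ and $\#(A\cap[0,k])\ge\delta k$ for all $k$ in a log-syndetic set, then $A$ is frequent. Two sets $E,E'$ of positive integers are \emph{$c$-apart} if $m/n\notin(1/c,c)$ for all $n\in E$, $m\in E'$.

Sets that are far apart in this sense are built in \cite[Lemma 2.2]{CEMM}, following \cite{BR}. We have to find them inside prescribed sets, as is done in \cite{MMP} for additive separation, and with varying ratios.

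\begin{lemma}\label{sep}
Let $(A_k)$ be a finite or infinite sequence of frequent sets, and let $c_k>1$. There are frequent sets $E_k\subset A_k\setminus\{0\}$ such that $E_k$ and $E_l$ are $c_k$-apart whenever $k<l$.
\end{lemma}

\begin{proof}
We may suppose that $k$ ranges over $\N$. Let $\Sigma_k$ be a set \eqref{dyadic} for $A_k$ which, for some integer $g_k$, meets every interval $[t,t+g_k]$, $t\in\N$. Choose integers $b_k$ with $2^{b_k-1}\ge c_k$ and $b_{k+1}\ge4b_k+g_k$.

Fix $L$. We define $\Sigma_k^L$ for $k=L,L-1,\dots,0$. Put $\Omega=\bigcup_{k<l\le L}\Sigma_l^L$; by induction, its points are at mutual distance at least $b_{k+1}$. Let $\Sigma_k^L$ be a maximal subset of $\Sigma_k\setminus\Omega$ such that the points of $\Omega\cup\Sigma_k^L$ are at mutual distance at least $b_k$.

Given $t\in\N$, pick $s,s'\in\Sigma_k$ with $b_k\le s-t\le b_k+g_k$ and $2b_k\le s'-s\le2b_k+g_k$. By maximality, each of $s,s'$ is at distance less than $b_k$ from a point of $\Omega\cup\Sigma_k^L$. These two points are distinct and their distance is less than $b_{k+1}$, so one of them is in $\Sigma_k^L$. Thus $\Sigma_k^L$ meets $[t,t+4b_k+2g_k]$, for all $t$ and all $L\ge k$.

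Let $L\to\infty$ along a subsequence such that, for every $k$, the indicator function of $\Sigma_k^L$ converges pointwise to that of a set $\Sigma_k'$. Then $\Sigma'_k\subset\Sigma_k$ is infinite with bounded gaps, and $\operatorname{dist}(\Sigma'_k,\Sigma'_l)\ge b_k$ for $k<l$. Take $E_k=A_k\cap\bigcup_{s\in\Sigma_k'}D_s$.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem \ref{main}]
We may take the $Y_i$ countable. The assumptions pass to frequent subsets, so by Lemma \ref{sep} we may take the sets $A_l(a)$ pairwise disjoint. Let $a_q=(i_q,y_q)$, $q\in\N$, list every target infinitely often. By (2), we can choose $l_0<l_1<\cdots$ inductively so that the sets $A^q=A_{l_q}(a_q)$ satisfy
\[
\Delta_{a_q,a_r}(A^q,A^r)<2^{-q}\quad\text{and}\quad\Delta_{a_r,a_q}(A^r,A^q)<2^{-q}\qquad(r\le q).
\]
Put $E_q=A^q\cap[N_q,\infty)$ and $x_q=\sum_{m\in E_q}S_{i_q,m}y_q$. If $N_q$ is large enough, then
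\begin{enumerate}[(i)]
\item $\|x_q\|\le2^{-q}$, and $\|T_{i_q,n}S_{i_q,n}y_q-y_q\|\le2^{-q}$ for $n\in E_q$;
\item $\Gamma_{i_q,n}(a_r,A^r)\le2^{-q}$ for $r\le q$ and $n\in E_q$;
\item $\Gamma_{i_r,n}(a_q,E_q)\le2^{-q}$ for $r<q$ and $n\in A^r$.
\end{enumerate}
Indeed, (iii) holds regardless of $N_q$ for all but finitely many pairs $(r,n)$. For each remaining pair, it follows for large $N_q$ from (1) and the continuity of $T_{i_r,n}$.

Let $x=\sum_qx_q$ and $n\in E_q$. Since $n$ lies in no other $E_r$,
\[
\|T_{i_q,n}x-y_q\|\le2^{-q}+\sum_{r\in\N}\Gamma_{i_q,n}(a_r,E_r)\le2^{-q}+(q+1)2^{-q}+\sum_{r>q}2^{-r}.
\]
This tends to $0$ as $q\to\infty$, and each $E_q$ is frequent. Hence $x$ is frequently universal for every $\TT_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{direct}]
Take the $Y_i$ countable. Lemma \ref{sep}, with $c_i=\sup_j(c_{ij}+c_{ji})$, gives frequent sets $E_i\subset A_i$ such that $E_i$ and $E_j$ are $c_{ij}$-apart for all $i\ne j$. A second application gives frequent sets $A_l(i,y)\subset E_i$ which are pairwise $2$-apart. We keep only every $l$-th element of $A_l(i,y)$. The quantity $\Delta$ attached to two different sets is then zero: this follows from (3) if they belong to different indices $i$, and from (2) otherwise. Finally, $\Delta_{a,a}(A_l(a),A_l(a))\to0$ by (2).
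\end{proof}

\begin{rem}\label{sharp}
Let $B$ be the unweighted shift on $\ell^2$ and let $\lambda_i>1$. The operators $\lambda_iB$ satisfy (1)--(3) on the finitely supported vectors, with $A_i=\N$ and $c_{ij}=1+\log\lambda_i/\log\lambda_j$. If $\lambda_i\to\infty$, all rows of $(c_{ij})$ are bounded. If $\lambda_i\to1$, all columns are. In neither case is there a common frequently hypercyclic vector, by Proposition \ref{nec} below.
\end{rem}

\begin{ex}
Let $D$ be the differentiation operator on $H(\C)$, and let $S$ be integration from $0$. Fix a polynomial $f$, a compact set and $\lambda,\mu\ne0$. For $m\ge2n\geq 2$, the function $(\lambda D)^n(S/\mu)^mf$ is bounded on that set by $C^m/\lceil m/2\rceil!$. So Corollary \ref{direct} applies with $c_{ij}=2$, and \emph{every} countable family of non-zero multiples of $D$ has a common frequently hypercyclic vector. In \cite{CEMM} the scalars had to stay in a compact subset of $\C\setminus\{0\}$.
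\end{ex}

\subsection{Multiples of one operator}

\subsubsection{Necessary conditions}
For a bounded operator $T$ on a Banach space $X$ and $x^*\in X^*\setminus\{0\}$, let
\[
\rho(T,x^*)=\sup\big\{t\ge0:\ \{k:\|x^*\circ T^k\|\ge t^k\}\text{ is frequent}\big\}.
\]
This is at most the spectral radius of $T$. The next result therefore strengthens \cite[Proposition 2.5]{CEMM}, as asked in \cite[Question 2.13]{CEMM}. Countability and boundedness are known from \cite{BG,Ba} and \cite{CEMM}; we recall the short arguments.

\begin{prop}\label{nec}
Let $\Lambda\subset(0,\infty)$ have at least two elements, and suppose that $\bigcap_{\lambda\in\Lambda}FHC(\lambda T)\ne\emptyset$. Then $\Lambda$ is countable and bounded, and $\rho(T,x^*)\inf\Lambda>1$ for every $x^*\ne0$.
\end{prop}

\begin{proof}
Let $x$ be a common vector. Note that $\lambda\|T\|>1$ for $\lambda\in\Lambda$. The frequent sets $\{n:1<\|\lambda^nT^nx\|<2\}$ have pairwise finite intersections. Their lower densities thus add up to at most $1$, and $\Lambda$ is countable.

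Fix $\lambda\in\Lambda$, and $K$ such that $\{m:\|\lambda^mT^mx\|\ge1\}$ meets $[n,Kn]$ for all large $n$. Given $\mu\in\Lambda$, take $n$ large with $\|\mu^nT^nx\|\le1$. Then $1\le(\lambda/\mu)^n(\lambda\|T\|)^{(K-1)n}$, which bounds $\mu$.

Now let $\lambda_0=\inf\Lambda>0$ and $V_k=\|x^*\circ T^k\|$. Fix $\mu\in\Lambda$ with $\mu>\lambda_0$, and a new $K$ such that $P=\{n:\|\mu^nT^nx\|\le1\}$ meets $[m/K,m/2]$ for all large $m$. Choose $\lambda\in\Lambda\cap[\lambda_0,\mu)$ so close to $\lambda_0$ that $\nu=\lambda(\lambda/\mu)^{1/K}<\lambda_0$. Let $m$ be a large element of the frequent set $\{m:|x^*(\lambda^mT^mx)|\ge1\}$. Take $n\in P\cap[m/K,m/2]$ and put $k=m-n\in[m/2,m]$. Then
\[
1\le\lambda^mV_k\mu^{-n}=\lambda^k(\lambda/\mu)^nV_k\le\nu^kV_k.
\]
So $\nu^kV_k\ge1$ on a log-syndetic set of $k$. Fix $\tau\in(\nu,\lambda_0)$. If $\eta>0$ is small enough, then for these $k$ and all $k'\in[(1-\eta)k,k]$,
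\[
\tau^{k'}V_{k'}\ge(\tau/\nu)^k(\tau\|T\|)^{-(k-k')}\ge1.
\]
These $k'$ form a frequent set, whence $\rho(T,x^*)\ge1/\tau>1/\lambda_0$.
\end{proof}

\subsubsection{Sufficient conditions}
To avoid any assumption of unconditionality, we let a single summand produce a whole block of visits. A related concatenation of blocks, taken from random vectors, is used in \cite{MM}.

\begin{prop}\label{blocks}
Let $(T_i)$ be a countable bounded family of operators on a separable Banach space $X$, and let $\theta>1$, $c\ge1$. Assume that for every $i$ and every non-empty open set $U$ there are $\delta>0$ and a frequent set of integers $k$, for each of which some $z\in X$ satisfies:
\begin{enumerate}[(i)]
\item $\|z\|\le\theta^{-k}$;
\item $T_i^nz\in U$ for at least $\delta k$ integers $n\in[k/2,k]$;
\item $\|T_j^nz\|\le\theta^{-n}$ for all $j$ and all $n\ge ck$.
\end{enumerate}
Then the $T_i$ have a common frequently hypercyclic vector.
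\end{prop}

\begin{proof}
Let $M\ge2$ bound the norms $\|T_i\|$, and take $K\ge2c$ with $\theta^K\ge2M$. Enumerate as $(i_q,U_q)$ the pairs made of an index and a ball with rational radius and centre in a fixed countable dense set. By Lemma \ref{sep}, the corresponding frequent sets may be taken pairwise $K$-apart. In the $q$-th one, select greedily a log-syndetic subset $\Sigma_q$ whose consecutive elements have ratio at least $K$.

For $k\in\Sigma=\bigcup_q\Sigma_q$, let $z_k$ be the vector given by the assumption, and put $x=\sum_{k\in\Sigma}z_k$. Let $k\in\Sigma$ and $n\in[k/2,k]$. Using (iii) for the earlier terms and (i) for the later ones, we get for every $i$
\[
\|T_i^n(x-z_k)\|\le k\theta^{-k/2}+M^k\sum_{k'\ge Kk}\theta^{-k'}.
\]
This tends to $0$ as $k\to\infty$. By (ii), the $T_{i_q}$-orbit of $x$ visits the double of the ball $U_q$ along a frequent set.
\end{proof}

\begin{coro}\label{expo}
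Let $(B_i)$ be countably many frequently hypercyclic weighted shifts on a Banach space with a normalized Schauder basis. If $\sup_i\|B_i\|<\infty$ and $\inf_i\rho_{w(i)}>1$, then they have a common frequently hypercyclic vector.
\end{coro}

\begin{proof}
Let $M\ge2$ bound the norms $\|B_i\|$, and hence the weights. Let $C$ bound the norms of the basis projections $P_N$ onto $\operatorname{span}(e_0,\dots,e_N)$. Take $\theta>1$ with $\theta^3<\inf_i\rho_{w(i)}$, and $\eta\in(0,1/2)$ with $M^\eta\le\theta$.

Fix $i$ and $u\in FHC(B_i)$. Let $S_i$ be the forward shift $e_n\mapsto e_{n+1}/w_{n+1}(i)$ on the finitely supported vectors. For $k$ in the frequent set $\{k:W_k(i)\ge\theta^{3k}\}$, put $N=\lfloor\eta k\rfloor$ and $z=S_i^{k-N}P_Nu$. If $r\le N$, then
\[
\|S_i^{k-N}e_r\|=\frac{W_r(i)}{W_{k-N+r}(i)}\le\frac{M^N}{W_k(i)}\le\theta^{-2k}.
\]
So $\|z\|=O(k\theta^{-2k})$, and (i) holds for large $k$. Since $B_j^nz=0$ for $n>k$, (iii) holds with $c=2$.

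A given open set $U\neq\emptyset$ contains a ball of radius $C\eps$ about a finitely supported $y$. For large $k$, the vector $B_i^{k-N+n}z=P_{N-n}B_i^nu$ lies in $U$ whenever $n\le N/2$ and $\|B_i^nu-y\|<\eps$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}(1)]
The coordinate functionals satisfy $1\le\|e_k^*\|\le2C$, and $\|e_0^*\circ B_w^k\|=W_k\|e_k^*\|$. Hence $\rho(B_w,e_0^*)=\rho_w$, and necessity follows from Proposition \ref{nec}. Since $\rho_{\lambda w}=\lambda\rho_w$, sufficiency follows from Corollary \ref{expo}.
\end{proof}

\begin{ex}\label{exthreshold}
For $n\ge1$, let $\kappa(n)$ be the largest factorial not exceeding $n$. Define a bounded positive weight by $W_n=(n+1)^22^{n-\kappa(n)}$. Then $B_w$ and $2B_w$ are frequently hypercyclic on $\ell^p$, and $r_{p,w}=1$. By \eqref{dyadic}, the set $\{n:\kappa(n)\le\eps n\}$ is frequent for every $\eps>0$, so $\rho_w=2$. Thus $B_w$ and $2B_w$ have a common frequently hypercyclic vector, although $\inf\Lambda=1/r_{p,w}$ for $\Lambda=\{1,2\}$. The answer to \cite[Question 2.26]{CEMM} is therefore negative.

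Now keep this formula for $n\le2\kappa(n)$, and put $W_n=(n+1)^2$ otherwise. Then $\lambda_w=\sqrt2$ and $\rho_w=1$. The frequently hypercyclic operators $B_w$ and $2B_w$ have no common vector, although $\inf\Lambda>1/\lambda_w$.
\end{ex}

\subsubsection{Adjoint multipliers}

\begin{proof}[Proof of Theorem \ref{mult}(2)]
Let $T=M_\Phi^*$, so that $\|T\|=\sup_\D|\Phi|$, and let $\beta=1/\inf_\D|\Phi|\in(0,\infty]$. By a theorem of Godefroy and Shapiro \cite{GS}, $\lambda T$ is hypercyclic exactly when $1/\|T\|<\lambda<\beta$.

\emph{Necessity.} Let $x$ be a common vector. In view of Proposition \ref{nec}, we need only show that $\sup\Lambda<\beta$ when $\beta<\infty$. In that case $\|T^{-1}\|=\beta$. Fix $\lambda\in\Lambda$, and $K$ such that $\{m:\|\lambda^mT^mx\|\ge1\}$ meets $[n/K,n]$ for all large $n$. Given $\mu\in\Lambda$, take $n$ large with $\|\mu^nT^nx\|\le1$, and such an $m$. Then $1\le\lambda^m\beta^{n-m}\mu^{-n}$, so $\mu\le\beta(\lambda/\beta)^{1/K}<\beta$.

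\emph{Sufficiency.} The holomorphic map $\mathbf e(\zeta)=\sum_n\zeta^ne_n$, where $(e_n)$ is the monomial basis, satisfies $T\mathbf e(\zeta)=\varphi(\zeta)\mathbf e(\zeta)$ with $\varphi(\zeta)=\overline{\Phi(\bar\zeta)}$. Choose $\theta>1$ and closed discs $L_+,L_-\subset\D$ such that, for all $\lambda\in\Lambda$,
\[
|\lambda\varphi|\ge\theta^4\text{ on }L_+,\qquad|\lambda\varphi|\le\theta^{-2}\text{ on }L_-.
\]
Let $L\subset\D$ be a closed disc containing both in its interior. For a complex measure $\nu$ on $L$, write $\mathbf e(\nu)=\int\mathbf e\,d\nu$.

We claim that there is $A>0$ with the following property. For every such $\nu$, every $\eps\in(0,1/2]$ and either sign, some measure $\nu'$ on $L_\pm$ satisfies
\begin{equation}\label{sweep}
\|\nu'\|\le\eps^{-A}\|\nu\|,\qquad\|\mathbf e(\nu)-\mathbf e(\nu')\|\le\eps\|\nu\|.
\end{equation}
Indeed, apply the two-constants theorem to $h=x^*\circ\mathbf e$ in a disc slightly larger than $L$. Together with the weighted arithmetic-geometric mean inequality, it gives $C$, $\omega\in(0,1)$ and $A$ such that, for every functional $x^*$,
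\[
\sup_L|h|\le C\|x^*\|^{1-\omega}\sup_{L_\pm}|h|^\omega\le\eps\|x^*\|+\eps^{-A}\sup_{L_\pm}|h|.
\]
Extend the form $(x^*,h|_{L_\pm})\mapsto x^*(\mathbf e(\nu))$ to $(H^2)^*\oplus C(L_\pm)$ by the Hahn--Banach theorem. Its second component is the required measure $\nu'$.

Let $M\ge2$ bound the norms $\|\lambda T\|$. Take $\eta\in(0,1/4]$ with $M^{2A\eta}\le\theta$, and $c\ge1$ with $\theta^c\ge M^A$. Fix $\lambda\in\Lambda$ and a non-empty open set $U$. The image of the interior of $L$ under $\lambda\varphi$ is open and meets the unit circle. So $\lambda\varphi(\zeta)$ is a root of unity for infinitely many $\zeta\in L$, and the corresponding vectors $\mathbf e(\zeta)$ span a dense subspace. Hence $U$ contains a periodic point $y=\mathbf e(\nu)$ of $\lambda T$.

Let $k$ be large and $N=\lfloor\eta k\rfloor$. Apply \eqref{sweep} to $\nu$, with $\eps=M^{-2N}$, to get $\nu_+$ on $L_+$. The measure $\nu_1=(\lambda\varphi)^{-(k-N)}\nu_+$ has norm at most $\theta^{-2k}\|\nu\|$. Apply \eqref{sweep} to $\nu_1$, with $\eps=M^{-k}$, to get $\nu_-$ on $L_-$, and put $z=\mathbf e(\nu_-)$.

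Then $\|z\|=O(\theta^{-2k})$. If $n\le N$ is a multiple of the period of $y$, then
\[
\|(\lambda T)^{k-N+n}z-y\|\le(\theta^{-2k}+M^{-N})\|\nu\|.
\]
Finally, $\|\nu_-\|\le M^{Ak}\theta^{-2k}\|\nu\|$. So for large $k$ we have $\|(\mu T)^nz\|\le\theta^{-2n}M^{Ak}\le\theta^{-n}$ for all $\mu\in\Lambda$ and $n\ge ck$. Proposition \ref{blocks} applies.
\end{proof}

\section{Countable families of weighted shifts}\label{S3}

In this section $S_i$ is the forward shift $e_n\mapsto e_{n+1}/w_{n+1}(i)$. We use Theorem \ref{main} with $T_{i,n}=B_i^n$ and $S_{i,n}=S_i^n$. All the $Y_i$ are equal to one countable dense set of finitely supported vectors.

\subsection{Necessity of the criterion}

\begin{proof}[Proof of the converse part of Theorem \ref{main}]
After renorming, we may suppose that the coordinatewise inequality $|u|\le|v|$ implies $\|u\|\le\|v\|$. Let $x$ be a common frequently hypercyclic vector. For a target $(j,y)$ and $l\ge1$, the integers $m$ such that
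\[
\|B_j^mx-ly\|<1/l\quad\text{and}\quad|B_j^mx|\ge l|y|/2
\]
form a frequent set, and they satisfy $|S_j^my|\le\frac2l|x|$. By Lemma \ref{sep}, we can choose frequent subsets $A_l(j,y)$ which are pairwise $2$-apart. We thin them so that the translates $m+\operatorname{supp}y$, $m\in A_l(j,y)$, are disjoint. Then (1) holds.

Let $n\in A_k(i,z)$ be large, let $F\subset A_l(j,y)\setminus\{n\}$ be finite, and put $v=\sum_{m\in F}B_i^nS_j^my$. Then $|v|\le\frac2l|B_i^nx|$, and $v$ vanishes on the support of $z$. Hence $|v|\le\frac2l|B_i^nx-kz|$ and $\|v\|\le2/(kl)$. This proves (2).
\end{proof}

\subsection{The characterization on $\ell^p$}

Condition (c) of Theorem \ref{lp} provides one set per shift, and some of the sums that have to be small are only known to be bounded. The next lemma turns boundedness into smallness. Its proof uses rounding by linear algebra, as in Beck and Fiala \cite{BF}.

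\begin{lemma}\label{thin}
Let $H$ be frequent. Let $\kappa:\N\times H\to[0,\infty)$ vanish for $m<n$ and satisfy $\sup_n\sum_{m\in H}\kappa(n,m)<\infty$. For every $\eps>0$ there is a frequent set $H'\subset H$ such that, for all $N\geq1$,
\[
\#\Big\{1\le n\le N:\ \sum_{m\in H'}\kappa(n,m)>\eps\Big\}\le\eps N.
\]
\end{lemma}

\begin{proof}
Let $C$ bound the sums, and take $\delta\in(0,1)$ with $2C\delta\le\eps^2$. Fix $s$, and consider on $[0,1]^{H\cap D_s}$ the $s+2$ linear forms
\[
\xi\mapsto\sum_m\xi_m,\qquad\xi\mapsto\sum_m\xi_m\sum_{n\in D_t}\kappa(n,m)\quad(0\le t\le s).
\]
The points at which they take the same values as at $(\delta,\dots,\delta)$ form a non-empty polytope. An extreme point $\xi$ of this polytope has at most $s+2$ coordinates in $(0,1)$. Define $H'\cap D_s=\{m:\xi_m=1\}$, and leave $0$ out of $H'$.

Then $\#(H'\cap D_s)\ge\delta\#(H\cap D_s)-s-2$, so $H'$ is frequent. Summing over $s\ge t$, we find
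\[
\sum_{n\in D_t}\sum_{m\in H'}\kappa(n,m)\le\delta\sum_{n\in D_t}\sum_{m\in H}\kappa(n,m)\le C\delta2^t.
\]
Hence $\sum_{n=1}^N\sum_{m\in H'}\kappa(n,m)\le\eps^2N$, and Markov's inequality concludes the proof.
\end{proof}

We also use the following case of \cite[Corollary 9]{BR}. If $w$ is a bounded weight, $A$ is frequent and $\sup_{n\in A}\sum_{m\in A,\,m>n}W_{m-n}^{-p}<\infty$, then $\sum_nW_n^{-p}<\infty$.

\begin{proof}[Proof of Theorem \ref{lp}]
It is clear that (a) implies (b).

Assume (b). Replacing $y_i$ by a suitable $B_i^ry_i$, we may suppose that $\eta_i=|(y_i)_0|/2>0$. Let $A_i=\{n:\|B_i^nx-y_i\|<\eta_i\}$. For $m\in A_j$ we have $W_m(j)|x_m|\ge\eta_j$, so that
\[
K_{ij}(n,m)\le\eta_j^{-p}\,|(B_i^nx)_{m-n}|^p\qquad(n\le m).
\]
For $i=j$, the result just quoted gives $\sum_nW_n(i)^{-p}<\infty$. For $i\ne j$ we get
\[
\eta_j\,\sigma_{ij}(n)^{1/p}\le\|B_i^nx-y_i\|+\Big(\sum_{r\ge n}|(y_i)_r|^p\Big)^{1/p},
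\]
and (c) follows.

Assume now (c). Enumerate the pairs made of a target and a positive integer as $(a_q,l_q)$, $q\in\N$, where $a_q=(i_q,y_q)$. We construct the sets $A_{l_q}(a_q)$ of Theorem \ref{main}.

\emph{Step 1: from $e_0$ to arbitrary targets.} The weights need not be bounded below, but they are so outside a set of small density. Indeed, let $M_i=\max(1,\|B_i\|)$, and take $\gamma_i>0$ with $W_N(i)\ge\gamma_i^N$ for all $N$. For $0<t<1$ and all $N$ we then have
\begin{equation}\label{small}
\#\{1\le m\le N:\ |w_m(i)|<t\}\le N\,\frac{\log(M_i/\gamma_i)}{\log(1/t)}.
\end{equation}

Fix $q$. Write $j=i_q$, $l=l_q$, $y=y_q$, and let $y$ be supported in $[0,d]$. By (c) there is a frequent set $G\subset A_j$ on which $\sigma_{jj'}<1/l$ for all $j'\in I\setminus\{j\}$ with $j'\le l$. We thin it so that its elements are at mutual distance greater than $d+l$. Let $\delta=\dlow(G)$, take an integer $R\ge4/\delta$, and denote by $m^+$ the successor of $m$ in $G$.

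The $m\in G$ with $m^+>m+R$ have upper density at most $\delta/4$. By \eqref{small}, we can choose numbers $t_i\in(0,1)$ such that $\bigcup_i\{m:|w_m(i)|<t_i\}$ has upper density at most $\delta/(4R)$. Therefore
\[
H_q=\{m\in G:\ m^+\le m+R,\ |w_{m+r}(i)|\ge t_i\text{ for all }i\in I,\ 1\le r\le R\}
\]
is frequent. If $m\in H_q$ and $n\le m\le m'<m^+$, then
\[
\frac{K_{ij}(n,m')}{K_{ij}(n,m'+1)}=\left|\frac{w_{m'+1}(j)\,w_{m'+1-n}(i)}{w_{m'+1}(i)}\right|^p\le\Big(\frac{M_iM_j}{t_i}\Big)^p.
\]
Since $m+d<m^+\le m+R$, there is a constant $C_{i,q}$ such that
\[
\|B_i^nS_j^my\|^p=\sum_{r=0}^d|y_r|^pW_r(j)^pK_{ij}(n,m+r)\le C_{i,q}K_{ij}(n,m^+).
\]
The map $m\mapsto m^+$ is injective, with values in $A_j$. Hence
\begin{equation}\label{dom}
\sum_{m\in H_q,\ m\ge2n}\|B_i^nS_{i_q}^my_q\|^p\le C_{i,q}\,\sigma_{i\,i_q}(n)\qquad(i\ne i_q).
\end{equation}
By Lemma \ref{sep}, we may shrink the sets $H_q$ so that they are pairwise $2$-apart.

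\emph{Step 2: thinning.} For $m\in H_q$, put $\kappa_q(n,m)=\|B_{i_r}^nS_{i_q}^my_q\|^p$ if $m\ge2n$ and $n\in H_r$ for some $r<q$ with $i_r\ne i_q$. Put $\kappa_q(n,m)=0$ otherwise. By \eqref{dom} and (c), Lemma \ref{thin} applies to $\kappa_q$. Starting from $H_0'=H_0$, we apply it for $q=1,2,\dots$ with $\eps=2^{-q-1}\min_{r<q}\dlow(H'_r)$. This gives a frequent set $H_q'\subset H_q$; let $Z_q$ be the exceptional set of integers $n$ counted in the lemma. As the bound on $Z_q$ holds for every $N$, the set
\[
E_r=H'_r\setminus\bigcup_{q>r}Z_q
\]
has lower density at least $\dlow(H_r')/2$. We put $A_{l_r}(a_r)=E_r$.

\emph{Step 3: verification.} The vectors $S_{i_q}^my_q$, $m\in E_q$, have disjoint supports, and $\sum_k\|S_{i_q}^ky_q\|^p<\infty$. So assumption (1) of Theorem \ref{main} holds. Write $\Delta(r,q)=\Delta_{a_r,a_q}(E_r,E_q)$. For large $n\in E_r$ the terms with $m<n$ vanish, so
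\[
\Delta(r,q)^p=\limsup_{n\in E_r}\sum_{m\in E_q,\ m>n}\|B_{i_r}^nS_{i_q}^my_q\|^p.
\]
If $i_r=i_q$, the general term is $\|S_{i_q}^{m-n}y_q\|^p$. Thus $\Delta(r,q)=0$ for $r\ne q$, and $\Delta(q,q)^p\le\sum_{k>l_q}\|S_{i_q}^ky_q\|^p$. If $i_r\ne i_q$, then Step 2 gives $\Delta(r,q)^p\le2^{-q}$ when $r<q$, and \eqref{dom} gives $\Delta(r,q)^p\le C_{i_r,q}/l_r$ when $l_r\ge i_q$. These estimates are assumption (2), and (a) follows.
\end{proof}

\begin{ex}
Countably many frequently hypercyclic shifts on $\ell^p$ have a common frequently hypercyclic vector in each of the following cases.
\begin{enumerate}
\item There are constants $C_i$ with $W_m(i)\le C_iW_k(i)$ for $m/2\le k\le m$. Indeed, with $A_j=\N$ we have $\sigma_{ij}(n)\le C_i^p\sum_{m\ge2n}W_m(j)^{-p}\to0$. This covers the weights $1+\lambda/n$, for $\lambda$ in any countable subset of $(1/p,\infty)$.
\item For every $j$ there is a frequent set $A_j$ on which each of the ratios $W_m(i)/W_m(j)$ is bounded. Indeed, $\sigma_{ij}(n)\le C_{ij}\sum_{k\ge n}W_k(i)^{-p}\to0$.
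\end{enumerate}
\end{ex}

\section{There is no Borel test for two weighted shifts}\label{S4}

We now prove Theorem \ref{analytic}. The maps $(w,x)\mapsto B_w^nx$ are continuous on $\mathcal W\times\ell^p$, so the relation $x\in FHC(B_w)$ is Borel and our set of pairs is analytic. The subsets of $\Q$ which contain an infinite decreasing sequence form a complete analytic subset of $2^\Q$. This classical fact follows from \cite[2.12 and 27.1]{Ke} by embedding the Kleene--Brouwer order in $\Q$. It is thus enough to prove the following.

\begin{prop}\label{reduction}
There is a continuous map $Q\mapsto(w(0),w(1))$ from $2^\Q$ to $\mathcal W^2$ such that $B_0$ and $B_1$ have a common frequently hypercyclic vector if and only if $Q$ contains an infinite decreasing sequence.
\end{prop}

The idea is to label integers, in a sequence of far apart intervals, by elements of $Q$. The shifts take turns in having to use labelled integers. The sums $\sigma_{ij}$ can be small only if the label used in one interval is below most of those used in the next.

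\subsection{Construction of the weights}

For $k\ge5$, let
\[
M_k=2^{4^k},\quad P_k=M_k^{1/8},\quad h_k=4^k+5k,
\]
and consider the intervals of integers $I_k=[M_k,2^kM_k)$ and $\tilde I_k=[M_k/4,2^kM_k)$. Each $P_k$ is a power of $2$ larger than $8h_k$, and $P_{k+1}=M_k^{1/2}$, $P_{k+2}=M_k^2$. For $n\in\Z$, let $\theta_k(n)$ be the fractional part of $n/P_k$.

By Bertrand's postulate, there is a set $\mathcal P_k$ of $k$ primes in $[8^k,16^k]$. Their product $\Pi_k$ is odd and at most $P_k$. Define on $\Z$
\[
\psi_k(n)=\frac1k\sum_{q\in\mathcal P_k,\ q\mid n}q,\qquad
f_k(n)=\begin{cases}M_k\psi_k(n)&\text{if }\theta_k(n)<1/2,\\ 2^kM_k\psi_k(n)&\text{otherwise,}\end{cases}
\]
\[
g_k(n)=\max\Big(1,\ \sup_{r\ge0}2^{-r}f_k(n-r)\Big).
\]
The function $\psi_k$ has period $\Pi_k$ and mean $1$. As $f_k\le2^{h_k}$, only the values $r<h_k$ matter in $g_k$. Moreover $1\le g_k\le2^{h_k}$ and $g_k(n+1)\ge g_k(n)/2$.

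Let $(G_s)_{s\in\Q}$ be the gaps of the ternary Cantor set built on $[1/4,1/2]$, indexed so that $G_s$ is to the left of $G_t$ when $s<t$. Let $J_s$ and $J_s'$ be the open left and right halves of $G_s$. Given $Q\subset\Q$, put
\[
Z_{k,s}=\{m\in I_k:\ \theta_k(m)\in J_s,\ \theta_{k+1}(m)\in J'_s\},\qquad Z_k=\bigcup_{s\in Q}Z_{k,s},
\]
and $d_k(m)=\operatorname{dist}(m,\N\setminus Z_k)$. Let $v_k\in\{0,1\}$ be the parity of $k$, and $u_k=1-v_k$. For $m\in\tilde I_k$ we set
\[
\omega_{u_k}(m)=\min\big(2^{m-M_k/4},\ 2^{h_k}/g_k(m)\big),\qquad\omega_{v_k}(m)=2^{\min(k,d_k(m))}.
\]
Outside $\bigcup_k\tilde I_k$ we set $\omega_0=\omega_1=1$. The positive weights $w(0),w(1)$ are defined by
\[
W_m(i)^p=(m+1)^2\,\omega_i(m).
\]
Since $1\le\omega_i(m+1)\le2\omega_i(m)$, they belong to $\mathcal W$ and $\sum_mW_m(i)^{-p}<\infty$. Each $w_m(i)$ depends on only finitely many coordinates of $Q$, so the map is continuous.

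\subsection{Estimates}

We shall discard the exceptional sets
\[
\EE_k=\{m\in I_k:\ g_k(m)>1\text{ or }0<d_k(m)<k\}.
\]

\begin{lemma}\label{prop}
As $k\to\infty$, uniformly over the dyadic blocks contained in $I_k$:
\begin{enumerate}[(i)]
\item the proportion of the block lying in $Z_{k,s}$ tends to $|J_s||J_s'|$;
\item given $\eps>0$, there is a finite $F\subset\Q$ such that the proportion lying in $\bigcup_{s\notin F}Z_{k,s}$ is eventually less than $\eps$;
\item the proportion lying in $\EE_k$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of such a block is a multiple of $P_{k+1}$, and both $P_k$ and $P_{k+1}/P_k$ tend to infinity. So $(\theta_k,\theta_{k+1})$ becomes equidistributed in the unit square, which gives (i). For (ii), note that $[1/4,1/2]\setminus\bigcup_{s\in F}G_s$ is a finite union of intervals, of arbitrarily small total length.

If $g_k(m)>1$, some prime of $\mathcal P_k$ divides one of $m,m-1,\dots,m-h_k+1$. This happens with proportion $O(kh_k8^{-k})\to0$. Suppose that $m\in Z_{k,s}$ with $s\in F\cap Q$, and that $d_k(m)<k$. Then either $m$ is within $k$ of an end of $I_k$, or one of $\theta_k(m),\theta_{k+1}(m)$ is within $k/P_k$ of an end of $J_s$ or $J_s'$. Together with (ii), this gives (iii).
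\end{proof}

For $E\subset\N$, let $\mu_k(E)=M_k\sum_{m\in E\cap I_k}m^{-2}$. If $E$ fills a proportion at most $\eps$ of each dyadic block of $I_k$, then $\mu_k(E)\le2\eps$. If $E$ is frequent, then $\liminf_k\mu_k(E)>0$, by \eqref{dyadic}. If a function $\chi\ge0$ has period at most $M_k$ and mean $\bar\chi$, then cutting $[M_k,\infty)$ into periods gives
\begin{equation}\label{mean}
M_k\sum_{m\in I_k}\frac{\chi(m)}{m^2}\le2\bar\chi.
\end{equation}

Let $m\ge2n\ge2$ and $\{i,j\}=\{0,1\}$. We have
\[
K_{ij}(n,m)=\frac{\omega_i(m)}{(m-n+1)^2\,\omega_j(m)\,\omega_i(m-n)},
\]
and $\omega_{u_k}=2^{h_k}/g_k$ on $[M_k/2,2^kM_k)$. Hence, if $m\in I_k\setminus\EE_k$ and $j=v_k$,
\begin{equation}\label{K1}
\frac{g_k(m-n)}{m^2\,\omega_j(m)}\le K_{ij}(n,m)\le\frac{4g_k(m-n)}{m^2\,\omega_j(m)},\qquad
\omega_j(m)=\begin{cases}2^k&\text{if }m\in Z_k,\\1&\text{if }m\notin Z_k.\end{cases}
\end{equation}
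If $m\in I_k\setminus\EE_k$ and $j=u_k$, or if $m\notin\bigcup_k\tilde I_k$, then $\omega_i(m)\le\omega_j(m)$, and so
\begin{equation}\label{K2}
K_{ij}(n,m)\le4m^{-2}.
\end{equation}

\subsection{Proof of Proposition \ref{reduction}}

\subsubsection{From a common vector to a decreasing sequence}
Let $A_0,A_1$ be as in Theorem \ref{lp}(c). Put
\[
A_{k,s}=(A_{v_k}\cap Z_{k,s})\setminus\EE_k\quad(s\in Q),\qquad A_{k,-\infty}=(A_{v_k}\cap I_k)\setminus(Z_k\cup\EE_k).
\]
Call $s\in Q\cup\{-\infty\}$ \emph{active} if $\limsup_k\mu_k(A_{k,s})>0$. Parts (ii) and (iii) of Lemma \ref{prop} give the following.
\begin{itemize}
\item[$(*)$] If $E_k\subset A_{v_k}$ and $\limsup_k\mu_k(E_k)>0$, then $\limsup_k\mu_k(E_k\cap A_{k,t})>0$ for some $t\in Q\cup\{-\infty\}$. Such a $t$ is active.
\end{itemize}
In particular, active labels exist. We show that if $s$ is active, then $s\ne-\infty$ and some $t<s$ is active. This produces an infinite decreasing sequence in $Q$.

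Choose $\gamma>0$ and an infinite set $\mathcal K$ of integers of the same parity such that $\mu_k(A_{k,s})\ge2\gamma$ for $k\in\mathcal K$. Write $i=u_k=v_{k-1}$ and $j=v_k$ for these $k$, and let
\[
\Psi_k(n)=M_k\sum_{m\in A_{k,s}}\frac{\psi_k(m-n)}{m^2}=\frac1k\sum_{q\in\mathcal P_k}q\,\mu_k\big(A_{k,s}\cap(n+q\Z)\big).
\]
Let $n$ be uniformly distributed modulo $\Pi_k$. The $k$ terms of the last sum are independent by the Chinese remainder theorem. They have mean $\mu_k(A_{k,s})$, and they lie in $[0,2]$ by \eqref{mean}. By Chebyshev's inequality, the periodic set $\{\Psi_k<\gamma\}$ has density at most $1/(k\gamma^2)$. Since $\Pi_k\le M_{k-1}$, \eqref{mean} shows that $\mu_{k-1}(\{\Psi_k<\gamma\})\to0$ along $\mathcal K$.

The set $\{n\in A_i:\sigma_{ij}(n)<\gamma\}$ is frequent. Therefore the sets
\[
E_{k-1}=\{n\in A_i\cap I_{k-1}:\ \sigma_{ij}(n)<\gamma\le\Psi_k(n)\}
\]
have $\mu_{k-1}$-mass bounded away from $0$ for large $k\in\mathcal K$. By $(*)$, there are an active $t$, an index $k\in\mathcal K$ and an integer $n\in E_{k-1}\cap A_{k-1,t}$. Every $m\in I_k$ satisfies $m\ge2n$.

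If $s=-\infty$, then \eqref{K1} and $g_k\ge M_k\psi_k$ give $\sigma_{ij}(n)\ge\Psi_k(n)$, a contradiction. Suppose that $s\in Q$ and $t\ge s$. For $m\in A_{k,s}$ we have $\theta_k(m)\in J_s$ and $\theta_k(n)\in J'_t$. Hence $\theta_k(m-n)>3/4$ and $g_k(m-n)\ge2^kM_k\psi_k(m-n)$. Again \eqref{K1} gives $\sigma_{ij}(n)\ge\Psi_k(n)$. So $t<s$, as claimed.

\subsubsection{From a decreasing sequence to a common vector}
Let $s_1>s_2>\cdots$ belong to $Q$. The numbers $\zeta_l=\sup G_{s_l}$ decrease to a limit $\zeta$, and all the $G_{s_l}$ lie to the right of $\zeta$. Put
\[
\mathcal S=\{n\ge1:\ \theta_k(n)<1/8\text{ for all }k\ge5\text{ such that }n<2^kM_k\},
\]
\[
A_i^l=\Big(\mathcal S\setminus\bigcup_k\tilde I_k\Big)\ \cup\bigcup_{k:\,u_k=i}\big((\mathcal S\cap I_k)\setminus\EE_k\big)\ \cup\bigcup_{k:\,v_k=i}\big(Z_{k,s_l}\setminus\EE_k\big),
\]
and $A_i=\bigcup_lA_i^l$.

If $n<2^kM_k$, then $\theta_{k'}(n)<1/8$ for all $k'\ge k+2$. So on $[2^{k-1}M_{k-1},2^kM_k)$, membership in $\mathcal S$ only means that $\theta_k(n)<1/8$ and $\theta_{k+1}(n)<1/8$, that is, that six given binary digits of $n$ vanish. Thus $\mathcal S$ fills a proportion at least $1/64$ of every dyadic block of this interval, with three exceptions. Two more blocks are lost in $\tilde I_k\setminus I_k$. By Lemma \ref{prop} and \eqref{dyadic}, each $A_i^l$ is frequent.

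Let $n\in A_i^l$ and $j=1-i$. By \eqref{K1} and \eqref{K2},
\[
\sigma_{ij}(n)\le\sum_{m\ge2n}\frac4{m^2}+4\sum_{\substack{k:\ v_k=j\\ n<2^kM_k}}\ \sum_{0\le r<h_k}2^{-r}\sum_{m\in A_j\cap I_k}\frac{f_k(m-n-r)}{2^km^2}.
\]
By \eqref{mean}, the terms with $\theta_k(m-n-r)<1/2$ contribute at most $16\sum_{k:\,n<2^kM_k}2^{-k}$. This is bounded and tends to $0$ as $n\to\infty$.

Consider the other terms. As $\theta_k(m)\in(1/4,1/2)$ and $r/P_k<1/8$, they satisfy $\theta_k(m)<\theta_k(n)+r/P_k$, and hence $\theta_k(n)\ge1/8$. They can therefore occur only when $n\in Z_{k-1,s_l}$, for a single $k$, and then $\theta_k(m)\in[\zeta,\zeta_l+h_k/P_k]$. Multiply $\psi_k(m-n-r)$ by the indicator of this last condition. As a function of $m$, the product has period $P_k\Pi_k\le M_k$. Since $P_k$ and $\Pi_k$ are coprime, its mean is at most $\zeta_l-\zeta+(h_k+1)/P_k$. By \eqref{mean}, these terms contribute at most
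\[
16\big(\zeta_l-\zeta+(h_k+1)/P_k\big).
\]

Consequently $\sigma_{ij}$ is bounded on $A_i$, and $\limsup_{n\in A_i^l}\sigma_{ij}(n)\le16(\zeta_l-\zeta)$, which tends to $0$ as $l\to\infty$. So condition (c) of Theorem \ref{lp} holds. This completes the proof of Proposition \ref{reduction} and of Theorem \ref{analytic}.\qed

\section{Remark: beyond countable families of shifts?}\label{S5}

The necessity of the assumptions of Theorem \ref{main} has been proved only for weighted shifts on Banach spaces with an unconditional basis, and we do not claim it for general operators. Apart from multiples of one operator, our results concern countable families. Uncountable families of shifts may share a frequently hypercyclic vector \cite{GMM,CoEMM}, and the proof that (a) implies (c) in Theorem \ref{lp} does not use countability. The converse does, since uncountably many frequent sets cannot be pairwise disjoint. We do not know what should be added to (c) in that case.

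\begin{thebibliography}{99}

\bibitem{Ba} F. Bayart, \emph{Common hypercyclic vectors for high dimensional families of operators}, Int. Math. Res. Not. (2016); arXiv:1503.08574.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris and Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016), 545--572.

\bibitem{BCGM} A. Bonilla, R. Cardeccia, K.-G. Grosse-Erdmann and S. Muro, \emph{Zero-one law of orbital limit points for weighted shifts}, arXiv:2007.01641.

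\bibitem{BoGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007), 383--404; erratum, 29 (2009), 1993--1994.

\bibitem{CS} K. Chan and I. Seceleanu, \emph{Hypercyclicity of shifts as a zero-one law of orbital limit points}, J. Operator Theory 67 (2012), 257--277.

\bibitem{CEMM} S. Charpentier, R. Ernst, M. Mestiri and A. Mouze, \emph{Common frequent hypercyclicity}, J. Funct. Anal. 283 (2022). The numbering used here is that of arXiv:2008.13393.

\bibitem{CoEMM} F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, \emph{Existence and non-existence in common hypercyclicity and its frequent variants}, arXiv:2609.19219.

\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Orthogonality of invariant measures for weighted shifts}, arXiv:2312.13920.

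\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{MMP} \"O. Martin, Q. Menet and Y. Puig, \emph{Disjoint frequently hypercyclic pseudo-shifts}, arXiv:2106.01409.

\bibitem{MM} A. Mouze and V. Munnier, \emph{Common frequently hypercyclic random vectors}, arXiv:2605.06573.

\bibitem{Sh} S. Shkarin, \emph{Remarks on common hypercyclic vectors}, J. Funct. Anal. 258 (2010), 132--160.

\end{thebibliography}
\end{document}
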